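\documentclass[11pt]{amsart}

\usepackage{lmodern}
\usepackage{microtype}
\usepackage[english]{babel}
\usepackage{mathtools,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\mre}{Re}
\DeclareMathOperator{\mim}{Im}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}
\title[Sums of nonvanishing functions in Bergman spaces]{Functions in $A^p$ are sums of four nonvanishing functions when $1<p<\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if $1<p<\infty$, then every function in the Bergman space $A^p$ of the unit disc is a sum of four nonvanishing functions in $A^p$, and that four is the least such number. More generally, for the weighted space $A^p_\alpha$ with $p>1+\alpha$, the least number of summands is three when $-1<\alpha<0$ and four when $\alpha\geq0$. Some restriction on $p$ is needed, since the number of summands tends to infinity with $(1+\alpha)/p$. The summands are constructed one scale at a time by means of the modular function.
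\end{abstract}


\maketitle

\section{Introduction}
For $0<p<\infty$ and $\alpha>-1$, the Bergman space $A^p_\alpha$ consists of the analytic functions $f$ in the unit disc $\D$ such that
\[\|f\|_{p,\alpha}^p=\int_{\D}|f(z)|^p(1-|z|^2)^\alpha\,dA(z)<\infty,\]
and we write $A^p=A^p_0$. Let $N(p,\alpha)$ be the least $N$ such that every function in $A^p_\alpha$ is a sum of $N$ nonvanishing functions in $A^p_\alpha$, with $N(p,\alpha)=\infty$ if there is no such $N$.

\begin{theorem}\label{thm:main}
If $\alpha>-1$ and $1+\alpha<p<\infty$, then
\[N(p,\alpha)=\begin{cases}3,&-1<\alpha<0,\\ 4,&\alpha\geq0.\end{cases}\]
For nontrivial $f$, the summands can be chosen with norms at most $C\|f\|_{p,\alpha}$, where $C$ depends only on $p$ and $\alpha$.
\end{theorem}

Nonvanishing always means having no zeros in $\D$. General background on Bergman spaces can be found in Duren and Schuster~\cite{DS2004}.

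Two summands are enough in the Hardy space $H^p$, which is the limiting case $\alpha=-1$. If $f=IF$ with $I$ inner and nonconstant and $F$ outer, then the splitting $4f=(1+I)^2F-(1-I)^2F$ of de Leeuw and Rudin~\cite{dLR1958} even gives two outer summands. Mashreghi, Ransford, and Ransford~\cite{MRR2018} showed that two nonvanishing summands also suffice in Dirichlet spaces with superharmonic weights. This is a step in their Gleason--Kahane--\.Zelazko theorem, and they ask for related decompositions in other spaces~\cite[Section~4]{MRR2018}.

These arguments dominate $f$ by a single nonvanishing function. That is impossible in $A^p_\alpha$, where zero sets need not satisfy the Blaschke condition (see Horowitz~\cite{Horowitz1974}). We recall the question of whether two summands nevertheless suffice in the Bergman space being attributed to Axler, but we have located neither a reference nor a published answer. Theorem~\ref{thm:main} gives the exact number, and shows that it jumps precisely at the unweighted space.

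To prove the upper bound, we decompose polynomial approximations of $f$ of increasing degree. At each scale, the modular function makes three of the summands grow while their sum stays negligible and no zeros appear. The resulting growth rate can be arbitrarily close to $(1-|z|)^{-1}$, which is where the condition $p>1+\alpha$ comes from. The price is that some summand occasionally becomes extremely small. We then multiply the logarithm of its relative size by a concentrated positive weight of mean $1$, which reduces its moments of order less than $1$. (The same gain from H\"older's inequality below the exponent $1$ is used by Brevig and S\o vik~\cite{BS2026}.) With three summands we need a moment of order greater than $1+\alpha$, so this works for $\alpha<0$. A fourth summand, kept in reserve, removes the restriction. The passage from one scale to the next is a quantitative form of the approximate Riemann--Hilbert method of Poletsky, Bu and Schachermayer, and Forstneri\v{c} and Globevnik (see~\cite[Section~3]{DF2012}).

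The lower bound in Theorem~\ref{thm:main} rests on a normality theorem of Cartan~\cite{Cartan1928}, and it holds for every $0<p<\infty$.

For $1<p<\infty$, the analytic Besov space $B_p$ consists of the functions whose derivative is in $A^p_{p-2}$, so that $B_2$ is the Dirichlet space. Applying Theorem~\ref{thm:main} to derivatives yields the following.

\begin{corollary}\label{cor:besov}
The least $N$ such that every function in $B_p$ is a sum of $N$ locally univalent functions in $B_p$ is $3$ when $1<p<2$ and $4$ when $2\leq p<\infty$.
\end{corollary}

We do not determine $N(p,\alpha)$ when $p\leq1+\alpha$, a range which includes $A^1$. Our last result shows that the formula of Theorem~\ref{thm:main} cannot hold for all $p$.

\begin{theorem}\label{thm:small}
If $0<p<\infty$ and $\alpha>-1$, then $N=N(p,\alpha)$ satisfies
\[\frac{N(N-1)}{2}\geq\frac{1+\alpha}{p}.\]
\end{theorem}

\subsection*{AI disclosure}
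The proofs and the text of this paper were produced by the AI system Claude.

\section{Proofs}
We write $\beta=1+\alpha$ and $\CC^*=\CC\setminus\{0\}$, and we use normalized arc length on the unit circle $\T$. The Poisson kernel with pole at $1$ is
\[P(w)=\frac{1-|w|^2}{|1-w|^2}=1+\mre\frac{2w}{1-w}.\]

\subsection*{Preliminaries}
Let $N$ be $3$ or $4$. For $U=(u_1,\ldots,u_N)$ in $\CC^N$, put $|U|=\max_j|u_j|$. If $U$ is in $(\CC^*)^N$, then the \emph{depth} of its $j$th coordinate is
\[Y_j(U)=1+\log\frac{|U|}{|u_j|}.\]
Let $Y(U)$ be the largest depth and $X(U)$ the third smallest depth, so that $X=Y$ when $N=3$. Suppose that $\widetilde u_j=u_je^{x_j}$ and $|x_j|\leq\gamma Y_j(U)$ for every $j$, where $\gamma\leq1/4$. Since $|u_j|=|U|e^{1-Y_j(U)}$ and $|e^x-1|\leq|x|e^{|x|}$, we have
\begin{equation}\label{eq:perturb}
|\widetilde U-U|\leq2\gamma|U|\qquad\text{and}\qquad Y_j(\widetilde U)=(1+O(\gamma))Y_j(U).
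\end{equation}

The first lemma collects classical facts about the modular function.

\begin{lemma}\label{lem:cover}
For every $\lambda$ in $\CC\setminus\{0,1\}$, there is a covering map $\Lambda\colon\D\to\CC\setminus\{0,1\}$ with $\Lambda(0)=\lambda$ such that the functions
\[\Theta=\frac{\Lambda'}{\Lambda(1-\Lambda)},\qquad y_j=Y_j(\Lambda,1-\Lambda,1),\qquad y=\max(y_1,y_2,y_3)\]
satisfy the following estimates with absolute constants.
\begin{enumerate}
\item[(a)] $1-|w|\lesssim y_j(w)/y_j(0)\lesssim(1-|w|)^{-1}$ for $j=1,2,3$.
\item[(b)] $|\Theta(w)|(1+|\Lambda(w)|)\asymp y(w)/(1-|w|)$.
\item[(c)] $y(w)\asymp y(0)P(w)$ whenever $y(0)(1-|w|)$ is sufficiently large.
\end{enumerate}
\end{lemma}

\begin{proof}
The modular function $\mu(v)=16e^{\pi iv}+\cdots$ is a covering of $\CC\setminus\{0,1\}$ by the upper half-plane. For $\mim v\geq1/2$, it satisfies $|\mu|\asymp|\mu'|\asymp e^{-\pi\mim v}$ and $|1-\mu|\asymp1$. The two quantities
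\[Y(\mu,1-\mu,1)\qquad\text{and}\qquad\frac{|\mu'|\max(|\mu|,|1-\mu|,1)}{|\mu||1-\mu|}\,\mim v\]
are therefore comparable to $\mim v$ there. Both are invariant under $\mathrm{SL}_2(\mathbb{Z})$. Indeed, this group permutes the entries of $(\mu,1-\mu,-1)$ up to a common factor, and the fraction is the largest modulus of the logarithmic derivative of a quotient of two entries. Every orbit meets $\mim v\geq1/2$, so (b) holds for every covering map. Write $\lambda=\mu(T(v_0))$ with $T$ in $\mathrm{SL}_2(\mathbb{Z})$ and $\mim v_0\geq1/2$, and set
\[\Lambda(w)=\mu(T(v(w))),\qquad v(w)=\mre v_0+i\,\frac{1+w}{1-w}\mim v_0.\]
Then (c) follows from $\mim v(w)=P(w)\mim v_0$ and $P(w)\geq(1-|w|)/2$.

Schottky's theorem in the form due to Ahlfors~\cite{Ahlfors1938} states that
\[1+\log^+|g(w)|\lesssim\frac{1+\log^+|g(0)|}{1-|w|}\]
if $g$ is analytic in $\D$ and omits $0$ and $1$. The points $0$ and $w$ can be exchanged by an automorphism. Taking $g=1/\Lambda$, $1/(1-\Lambda)$, and $\Lambda$ gives (a).
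\end{proof}

The second lemma uses a weighted Cauchy kernel in the manner of Berndtsson and Andersson~\cite{BA1982}, and the Koszul complex as in H\"ormander~\cite{Hormander1967}.

\begin{lemma}\label{lem:dbar}
Let $n$ and $k$ be positive integers, let $K\geq1$, and let $D=\{|z|<R\}$ with $1<R\leq1+1/n$. Suppose that $\omega>0$ satisfies
\begin{equation}\label{eq:tempered}
\omega(z)\leq K(1+n|z-w|)^k\omega(w),\qquad z,w\in D.
\end{equation}
\begin{enumerate}
\item[(a)] If $F$ is analytic in $D$ and $|F|\leq\omega$ on $D\setminus\D$, then $|z^nF|\leq C_kK\omega$ in $D$.
\item[(b)] If $g$ is smooth in $D$ and $|g|\leq n|z|^n\omega$, then $\overline\partial x=g$ has a smooth solution with $|x|\leq C_kK\omega$.
\item[(c)] Suppose that $\omega=|V|$, where $V\colon D\to\CC^N$ is analytic and $|V'|\leq Kn|V|$. If $F$ is analytic and $|F|\leq|z|^n|V|$, then $F=\sum_jc_jv_j$ for analytic functions $c_j$ with $|c_j|\leq C_kK^2$.
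\end{enumerate}
\end{lemma}

\begin{proof}
For $w\neq0$ in $D$, put $w^\#=(1+2/n)w/|w|$ and
\[R_w(z)=\left(\frac{w^\#-w}{w^\#-z}\right)^{k+2}.\]
With $d=n|w^\#-w|\geq1$, we have $|w|^n\leq e^{2-d}$ and $1+n|z-w|\leq3dn|w^\#-z|$ for $z$ in $D$. Consequently,
\[|w|^n|R_w(z)|\leq C_k(1+n|z-w|)^{-k-2}.\]
Since $R_w(w)=1$, the maximum principle for $FR_w$ in $\D$ gives (a). The same estimate shows that
\[x(z)=\frac1\pi\int_D\frac{g(w)R_w(z)}{z-w}\,dA(w)\]
is a solution as required in (b).

For (c), put $\gamma_j=\overline{v_j}/\sum_i|v_i|^2$, so that $\sum_j\gamma_jv_j=1$ and $|\overline\partial\gamma_j|\lesssim Kn/|V|$. The weight $1/|V|$ also satisfies \eqref{eq:tempered}. By (b), we can solve $\overline\partial x_{ij}=F\gamma_i\overline\partial\gamma_j$ with $|x_{ij}|\leq C_kK^2/|V|$. Now take $c_i=F\gamma_i+\sum_j(x_{ij}-x_{ji})v_j$.
\end{proof}

\subsection*{The upper bound}
\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
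Let $N=3$ if $\beta<1$ and $N=4$ if $\beta\geq1$. The case $f\equiv0$ is trivial, so we assume that $\|f\|_{p,\alpha}=1$.

\step{Step 1: Parameters.}
Fix $\beta<b<a<p$, with $a<1$ if $N=3$. We shall choose, in this order, a small $\varepsilon>0$ with $a(1-2\varepsilon)>b$, a number $\rho<1$ close to $1$, and a large integer $Q$. Put
\[L=\log Q,\qquad M=\lceil L^3\rceil,\qquad\delta=e^{-M}.\]
Constants, whether implied or denoted by $C,C_0,C_1,\ldots$, depend only on $p$, $\alpha$, $a$, and $b$, unless $\varepsilon$ or $Q$ appears as a subscript. All estimates are for $Q$ large in terms of $\varepsilon$ and $\rho$, and $o(1)$ refers to $Q\to\infty$, uniformly in $f$ and in the stage of the construction. Note that $M^C/Q$ and $Q^C\delta$ are $o(1)$.

Let $\Phi$ be a conformal map of $\D$ onto $\{w\in\D:\mre w<1-c_\varepsilon\}$ with $\Phi(0)=0$. If $c_\varepsilon>0$ is small enough, then $\Phi$ extends analytically, with unimodular values, across a closed arc $J$ of measure $1-\varepsilon$. Hence $1-|\Phi(r\xi)|\leq C_\varepsilon(1-r)$ for $\xi$ in $J$. We also have $|\Phi(w)|\leq|w|$, and $\Gamma=\sup P\circ\Phi$ satisfies $1\leq\Gamma<\infty$.

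Consider the polynomial
\[s(t)=\Big(1-\frac{M^7}{Q}\Big)t^{M^4}\big(1-q(t)^M\big)^M,\qquad q(t)=1+\frac{(t-1)^2}{4t}.\]
It has degree $M^4+M^2$ and a zero of order $M^4-M^2$ at the origin. Since $q(e^{ix})=\cos^2(x/2)$, we have $|s|\leq1-M^7/Q$ on $\T$. For $|t|\leq e^{2M^2/Q}$, it follows that
\begin{align}
1-|s(t)|&\geq\max\big(M^7/(2Q),\,1-|t|\big),\label{eq:s1}\\
|s(t)|&\leq\delta|t|\quad\text{if }|t|\leq1-1/M\text{ or }\lvert\arg t\rvert\leq1/M.\label{eq:s2}
\end{align}
Here we use the maximum principle inside and outside $\T$, and the fact that $1-q(t)^M=O(1/M)$ when $|t-1|\leq3/M$.

Let $\mathcal G$ be the set of $t$ in $\T$ with $\lvert\arg t\rvert\geq M^{-1/4}$ and $t^{M^4}\in J$. Its measure is at least $1-2\varepsilon$. The first condition gives $q(t)^M\leq e^{-\sqrt M/4}$, so that $s(t)=rt^{M^4}$ with $1-2M^7/Q\leq r<1$. Therefore
\begin{equation}\label{eq:good}
1-|\Phi(s(t))|\leq C_\varepsilon M^7/Q,\qquad t\in\mathcal G.
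\end{equation}
Define
\[\kappa=\begin{cases}P(\Phi(s))^a+P(\rho s)^a,&N=3,\\ \Gamma^aP(\rho s)^{1/2},&N=4.\end{cases}\]
We claim that $\int_\T\kappa$ can be made arbitrarily small by the choice of $\varepsilon$, $\rho$, and $Q$. The function $P(\Phi(s))$ has mean $1$ and is $o(1)$ on $\mathcal G$. If $a<1$, then H\"older's inequality gives
\[\int_\T P(\Phi(s))^a\leq(2\varepsilon)^{1-a}+o(1).\]
Moreover, if $0<\gamma<1$, then $\int_\T P(\rho s)^\gamma$ tends to the mean of $\xi\mapsto P(\rho\xi)^\gamma$ as $Q\to\infty$, and this mean tends to $0$ as $\rho\to1$. This proves the claim.

\step{Step 2: Majorants for $f$.}
Put $r_m=\exp(-Q^{-m})$ for $m\geq0$, and let $\Pi_m$ be the Poisson integral of $|f(r_m\,\cdot)|^p$. Define
\[H_m=\delta^{-p}\sum_{l\geq m}Q^{-b(l-m)}\Pi_l\qquad\text{and}\qquad\Omega_m(\zeta)=H_m(r_m\zeta),\quad\zeta\in\T.\]
Since integral means increase, $\sum_lQ^{-\beta l}\Pi_l(0)\lesssim1$. As $b>\beta$, the $H_m$ are positive harmonic functions with
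\begin{equation}\label{eq:H}
H_{m+1}\leq Q^bH_m\qquad\text{and}\qquad\sum_{m\geq0}Q^{-\beta m}\int_\T\Omega_m\leq C_Q.
\end{equation}

Fix an even smooth function $\vartheta\colon\mathbb{R}\to[0,1]$ which equals $1$ on $[-4,4]$ and vanishes outside $[-5,5]$. Let $k_\nu$ be the trigonometric polynomial with Fourier coefficients $\vartheta(j/\nu)$, and put $f_m=k_{Q^m}*f$. Then
\begin{equation}\label{eq:fm}
|f_m(r\zeta)|^p\lesssim\Pi_m(r_m\zeta),\qquad\zeta\in\T,\quad1\leq r\leq1+2Q^{-m}.
\end{equation}
Indeed, $f_m(r\,\cdot)$ is the convolution of $f(r_m^2\,\cdot)$ with a kernel whose coefficients are $\vartheta(j/Q^m)e^{cj/Q^m}$ for some $2\leq c\leq4$. By Poisson summation, this kernel is $O(Q^m(1+Q^m|\xi-1|)^{-l})$ for every fixed $l$. We get \eqref{eq:fm} by combining this with Harnack's inequality in the form
\[|f(r_m^2\xi)|^p\leq\Pi_m(r_m\xi)\lesssim(1+Q^m|\xi-\zeta|)^2\,\Pi_m(r_m\zeta).\]

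\step{Step 3: The induction hypothesis.}
Let $D_m=\{|z|<1+Q^{-m}\}$, and let $\theta_0,\theta_1,\ldots$ be arbitrary angles. We shall construct analytic maps $U_m\colon D_m\to(\CC^*)^N$ with the following properties.
\begin{enumerate}
\item[(i)] The coordinates of $U_m$ add up to $f_m$.
\item[(ii)] $|U_m|^p\geq X(U_m)^a\Omega_m$ on $\T$.
\item[(iii)] $U_{m+1}-U_m$ is divisible by $z^{2Q^m}$, and the quotients $|U_{m+1}|/|U_m|$ and $Y_j(U_{m+1})/Y_j(U_m)$ lie between $Q^{-C_1}$ and $Q^{C_1}$ in $D_{m+1}$.
\end{enumerate}
The constant $C_1$ is specified in Step~6. We start from $U_0=(c+f_0,c,-2c)$ or $U_0=(c+f_0,c,c,-3c)$. By \eqref{eq:H} and \eqref{eq:fm}, we can choose $c\leq C_Q$ such that $|f_0|\leq c/2$ in $D_0$ and (ii) holds. Then $|U_0|$ is constant and $Y(U_0)\leq3$.

Suppose that $U_0,\ldots,U_m$ have been constructed. We claim that if $l\leq m$, $|z|\leq1+Q^{-l}/2$, and $|w-z|\leq Q^{-l}/M$, then
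\begin{equation}\label{eq:reg}
|U_l(w)-U_l(z)|=o(1)|U_l(z)|\qquad\text{and}\qquad\frac{Y_j(U_l(w))}{Y_j(U_l(z))}=1+o(1).
\end{equation}
In the disc with center $z$ and radius $Q^{-l}/2$, we have $|U_l|\leq R$ with $R=2Q^{2C_1}|U_l(z)|$. This is trivial for $l=0$, and otherwise it follows from (iii) and the claim for $l-1$. If $u$ is the $j$th coordinate of $U_l$, then $\log(eR/u)$ has positive real part in this disc, and its real part at $z$ is $O(LY_j(U_l(z)))$. Hence
\[\left|\log\frac{u(w)}{u(z)}\right|\lesssim\frac LM\,Y_j(U_l(z)),\]
and the claim follows from \eqref{eq:perturb}.

For the induction step, write $n=Q^m$, $U=U_m=(u_1,\ldots,u_N)$, and
\[D=\{|z|<1+2/(Qn)\}.\]
Given $z$ and $w$ in $D$, take the largest $l\leq m$ with $|z-w|\leq Q^{-l}/M$, or $l=0$ if there is none. Then $Q^{m-l}\leq QM(1+n|z-w|)$. Comparing $U$ with $U_l$ by (iii), we find that $|U|$ and each $Y_j(U)$ satisfy \eqref{eq:tempered} in $D$ with $K\leq Q^C$ and $k\leq C$. Furthermore, Harnack's inequality gives $\Pi_{m+1}(r_{m+1}\zeta)\lesssim Q\Pi_{m+1}(r_m\zeta)$. It follows from \eqref{eq:fm}, (ii), and \eqref{eq:reg} that
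\begin{equation}\label{eq:fsmall}
|f_m|+|f_{m+1}|\leq Q^C\delta|U|\qquad\text{on }D\setminus\D.
\end{equation}

\step{Step 4: Local modification.}
For $z$ in $D$, put
\[t=e^{i\theta_m}z^{M^2n},\qquad\sigma=s(t),\qquad\eta=\Phi(\sigma),\]
and note that $|t|\leq e^{2M^2/Q}$. The points where $t=1$ divide $\T$ into $M^2n$ half-open arcs $I$, with midpoints $\zeta_I$. The boxes
\[B_I=\{z\in D:|t|\geq1/2\text{ and }z/|z|\in I\}\]
have diameter $O(1/(M^2n))$. With $C_2=(p+a)C_1+b+2$, we call $I$ \emph{active} if
\[|U|^p\leq Q^{C_2}X(U)^a\Omega_m\qquad\text{at }\zeta_I,\]
and \emph{idle} otherwise. We now define a piecewise analytic map $V\colon D\to(\CC^*)^N$, which equals $U$ outside the boxes.

Fix $I$ and number the coordinates according to their values at $\zeta_I$, as follows. If $N=4$, then $u_4$ has the smallest modulus. The first three are arranged so that $|u_1+u_2|\geq2|U|/3$ and $|u_1|\leq|u_2|$, which is possible by the triangle inequality. Then $|u_2|\geq|U|/3$, and $|u_3|\geq|U|/4$ by (i) and \eqref{eq:fsmall}. By \eqref{eq:reg}, the functions $u_2$, $u_3$, and $S=u_1+u_2$ have moduli comparable to $|U|$ in the disc $\Delta=\{|z-\zeta_I|<1/(Mn)\}$.

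Let $d=4$ if $N=4$, and let $d=1$ if $N=3$. Put $Y_I=Y_d(U(\zeta_I))$. We set $E=1$ if $Y_I<Q^2$, and also if $N=3$ and $I$ is active. In the remaining cases, we set
\[E=\exp\Big(-Y_I\frac{2\rho\sigma}{1-\rho\sigma}\Big).\]
In these cases, \eqref{eq:reg} and $P(\rho\sigma)\geq(1-\rho)/2$ show that
\begin{equation}\label{eq:E}
\log\frac{|U|}{|u_dE|}=(1+o(1))Y_d(U)P(\rho\sigma)\qquad\text{in }B_I.
\end{equation}
In all cases, we therefore have $|u_dE|\leq|U|$ and $|u_d(E-1)|\leq\delta|U|$.

If $I$ is idle, then $V$ is obtained in $B_I$ from $U$ by replacing $u_d$ with $u_dE$. We have $|V|\asymp|U|$, and $Y_j(V)\asymp Y_j(U)$ for $j\neq d$.

Suppose that $I$ is active. The function $u_1/S$ omits $0$ and $1$ in $\Delta$. Apply Lemma~\ref{lem:cover} to its value at $\zeta_I$, and write $u_1/S=\Lambda(\psi)$ with $\psi\colon\Delta\to\D$ analytic and $\psi(\zeta_I)=0$. By the Schwarz lemma, $|\psi|\lesssim1/M$ and $|\psi'|\lesssim Mn$ within distance $O(1/(M^2n))$ of $\zeta_I$. In $B_I$, define
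\[\widetilde\psi=\frac{\psi+\eta}{1+\psi^*\eta},\qquad\text{where}\qquad\psi^*(z)=\overline{\psi(1/\overline z)}.\]
By \eqref{eq:s1} and $|\eta|\leq|\sigma|$, we have
\[|\psi^*-\overline\psi|\lesssim Mn\big|1-|z|\big|\lesssim(1-|\eta|)/M.\]
Hence $\widetilde\psi$ differs from $(\psi+\eta)/(1+\overline\psi\eta)$ by $o(1)(1-|\eta|)$. As $\widetilde\psi-\eta=o(1)$ and $|1-\eta|\geq c_\varepsilon$, we conclude that
\begin{equation}\label{eq:psi}
Q^{-1}\leq1-|\widetilde\psi|\asymp1-|\eta|,\qquad P(\widetilde\psi)\asymp P(\eta),\qquad|\widetilde\psi-\psi|\leq2|\sigma|.
\end{equation}
With $G=\Theta(\widetilde\psi)/\Theta(\psi)$, we set
\[V=G\cdot\big(S\Lambda(\widetilde\psi),\ S(1-\Lambda(\widetilde\psi)),\ u_3,\ u_4E\big)\qquad\text{in }B_I,\]
omitting the last entry if $N=3$. For $j=1,2,3$, we have $Y_j(U)\asymp y_j(0)$ and $Y_j(V)\asymp y_j(\widetilde\psi)$. In particular, $y_3(0)\asymp1$, $X(U)\asymp y(0)$, and $X(V)\lesssim y(\widetilde\psi)$. Lemma~\ref{lem:cover} gives
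\begin{equation}\label{eq:size}
\frac{|V|}{|U|}\asymp|G|\big(1+|\Lambda(\widetilde\psi)|\big)\asymp\frac{y(\widetilde\psi)}{y(0)(1-|\eta|)}.
\end{equation}
If $N=4$, then also
\begin{equation}\label{eq:Y4}
Y_4(V)\asymp1+\log\frac{|U|}{|u_4E|}+\log^+|\Lambda(\widetilde\psi)|,
\end{equation}
where the last term is $O(Q)$ by Lemma~\ref{lem:cover}~(a).

\step{Step 5: Properties of $V$.}
The estimates of Step~4 and Lemma~\ref{lem:cover}~(a) show that
\begin{equation}\label{eq:crude}
Q^{-3}\leq\frac{|V|}{|U|}\leq Q^3\qquad\text{and}\qquad Q^{-3}\leq\frac{Y_j(V)}{Y_j(U)}\leq Q^3\qquad\text{in }D.
\end{equation}
In each box we have $\sum_jv_j=G(f_m+u_d(E-1))$, where $|G|\lesssim Q^2$ and we put $G=1$ if $I$ is idle. Thus, by \eqref{eq:fsmall},
\begin{equation}\label{eq:sum}
\Big|\sum_jv_j\Big|\leq Q^C\delta|U|\qquad\text{on }D\setminus\D.
\end{equation}
On an active arc, \eqref{eq:size}, Lemma~\ref{lem:cover}~(a), and the assumption $a<p$ give
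\begin{equation}\label{eq:gain}
\frac{|V|^p}{X(V)^a}\gtrsim\frac{|U|^p}{X(U)^a}\Big(\frac{y(\widetilde\psi)}{y(0)}\Big)^{p-a}\frac{1}{(1-|\eta|)^p}\gtrsim\frac{\Omega_m}{(1-|\eta|)^a},
\end{equation}
where we also used (ii).

Next, put
\[W=\begin{cases}(X+Q^3)^a,&N=3,\\(X+Q^3)^a(Y+Q^3)^{1/2},&N=4.\end{cases}\]
We claim that
\begin{equation}\label{eq:W}
W(V)\lesssim\kappa(t)W(U)+Q^C\qquad\text{on }\T.
\end{equation}
Let $X^*=\max_{j\leq3}Y_j(V)$. On an active arc, we have $X^*\lesssim X(U)P(\eta)+Q^3$. This follows from \eqref{eq:psi} together with Lemma~\ref{lem:cover}~(c) if $y(0)\geq Q^2$, and with Lemma~\ref{lem:cover}~(a) otherwise. On an idle arc with $N=3$, we have $X^*\lesssim X(U)P(\rho\sigma)+Q^2$ by \eqref{eq:E}. This proves \eqref{eq:W} for $N=3$.

If $N=4$, then \eqref{eq:E} and \eqref{eq:Y4} show that on every arc
\[X^*\lesssim\Gamma(X(U)+Q^3)\qquad\text{and}\qquad Y_4(V)\lesssim Y(U)P(\rho\sigma)+Q^2.\]
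Two of the first three coordinates of $V$ have bounded depth. Hence $X(V)\asymp\min(X^*,Y_4(V))$, while $Y(V)=\max(X^*,Y_4(V))$. Since $a>1/2$, it follows that
\[W(V)\lesssim(X^*+Q^3)^a(Y_4(V)+Q^3)^{1/2}.\]
If $Y(U)P(\rho\sigma)\geq Q^3$, then this is $O(\kappa(t)W(U))$. Otherwise $X(U)\leq Y(U)\leq Q^4$, and it is at most $Q^C$. This proves \eqref{eq:W}.

Finally, we can write $v_j=u_je^{\phi_j}$ in each box, where $\phi_j$ is analytic and
\begin{equation}\label{eq:phi}
|\phi_j|\lesssim|\sigma|\,Y_j(U)\qquad\text{wherever }|\sigma|\leq1/8.
\end{equation}
This is clear for the contribution of $E$. In an active box, the remaining contribution is $F_j(\widetilde\psi)-F_j(\psi)$, where $F_1$, $F_2$, and $F_3=F_4$ are logarithms of $\Theta\Lambda$, $\Theta(1-\Lambda)$, and $\Theta$. By Lemma~\ref{lem:cover}, the oscillation of $\mre F_j$ in $|w|\leq3/4$ is $O(Y_j(U))$. Thus $|F_j'|\lesssim Y_j(U)$ in $|w|\leq1/2$, and \eqref{eq:phi} follows from \eqref{eq:psi}. We put $\phi_j=0$ outside the boxes.

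\step{Step 6: A common factor.}
We next move the gain in \eqref{eq:gain} to the places where $f$ needs it. For $\zeta$ in $\T$, let
\[\tau(\zeta)=\log\left(MQ^b(1-|\eta(\zeta)|)^a\,\frac{H_m(r_{m+1}\zeta)}{H_m(r_m\zeta)}\right).\]
By \eqref{eq:s1}, Harnack's inequality, and the Schwarz--Pick lemma for $\eta\colon D\to\D$, we have $|\tau|\lesssim L$, and $\tau$ has Lipschitz constant $O(Qn)$. The Poisson formula for $H_m(r_{m+1}\,\cdot)$ at the point $r_m\zeta_I/r_{m+1}$ shows that the average of $H_m(r_{m+1}\,\cdot)$ over $I$ is $O(M^2\Omega_m(\zeta_I))$. Since $\Omega_m\asymp\Omega_m(\zeta_I)$ on $I$, Jensen's inequality and \eqref{eq:good} show that the average of $\tau$ over $I$ is at most
\[\big(b-a(1-2\varepsilon)+o(1)\big)L<0.\]

Call an arc \emph{quiet} if it and its two neighbors are idle. Multiply $\tau$ by a function with values in $[0,1]$ and Lipschitz constant $O(M^2n)$, which is $1$ on the active arcs and $0$ on the quiet arcs. On each arc, add a multiple of the tent function of that arc to make the average zero. The resulting function $\tau_1$ is $O(L)$ and has Lipschitz constant $O(Qn)$. Moreover, $\tau_1\geq\tau$ on the active arcs and $\tau_1=0$ on the quiet arcs.

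Let $h$ be the polynomial with $h(0)=0$ and
\[p\mre h=(k_{Qn}-k_n)*\tau_1\qquad\text{on }\T.\]
It is divisible by $z^{4n}$ and has degree at most $5Qn$. The Lipschitz bound gives $k_{Qn}*\tau_1=\tau_1+O(1)$. Since $\tau_1$ has a periodic primitive of size $O(L/(M^2n))$ and $\int_\T|k_n'|\lesssim n$, we have $k_n*\tau_1=o(1)$. Therefore
\begin{equation}\label{eq:h}
p\mre h=\tau_1+O(1)\qquad\text{on }\T.
\end{equation}
Szeg\H{o}'s inequality $\max_\T|h'|\leq(\deg h)\max_\T\lvert\mre h\rvert$ gives $|h'|\lesssim QnL$ on $\T$, and hence in $D$. It follows that $\lvert\mre h\rvert\leq C_3L$ in $D$. This estimate holds whichever arcs are active, and $C_3$ does not depend on $C_1$. We may therefore take $C_1=C_3+4$.

\step{Step 7: Two corrections.}
We first restore analyticity. Choose a smooth function $\chi\colon D\to[0,1]$ with $|\nabla\chi|\lesssim M^3n$ such that $\chi=1$ where $|t|\geq1-1/M$ and $\lvert\arg t\rvert\geq1/M$, and $\chi=0$ where $|t|\leq1-2/M$ or $\lvert\arg t\rvert\leq1/(2M)$. Then $\chi\phi_j$ is smooth in $D$. By \eqref{eq:s2} and \eqref{eq:phi},
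\[|(1-\chi)\phi_j|\lesssim\delta Y_j(U)\qquad\text{and}\qquad|\overline\partial(\chi\phi_j)|\leq Q\delta n|z|^{5n}Y_j(U).\]
Lemma~\ref{lem:dbar}~(b) provides $x_j$ with $\overline\partial x_j=z^{-4n}\overline\partial(\chi\phi_j)$ and $|x_j|\leq Q^C\delta Y_j(U)$. The functions
\[\widetilde v_j=u_j\exp\big(h+\chi\phi_j-z^{4n}x_j\big)\]
are analytic and nonvanishing in $D$, and $\widetilde v_j-u_j$ is divisible by $z^{4n}$. By \eqref{eq:crude} and \eqref{eq:perturb},
\begin{equation}\label{eq:close}
|\widetilde V-e^hV|\leq Q^C\delta|e^hV|\qquad\text{and}\qquad Y_j(\widetilde V)\asymp Y_j(V)\qquad\text{in }D.
\end{equation}
In particular, $|\widetilde V|/|U|$ lies between $Q^{-C}$ and $Q^C$. Hence $|\widetilde V|$ satisfies \eqref{eq:tempered} with $K\leq Q^C$ and $k\leq C$, and Cauchy's estimate gives $|\widetilde V'|\leq Q^Cn|\widetilde V|$ in $D_{m+1}$.

We next correct the sum. Since $f_{m+1}-f_m$ is divisible by $z^{4n}$, we have
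\[f_{m+1}-\sum_j\widetilde v_j=z^{4n}F\]
with $F$ analytic in $D$. By \eqref{eq:fsmall}, \eqref{eq:sum}, and \eqref{eq:close}, we have $|F|\leq Q^C\delta|\widetilde V|$ on $D\setminus\D$. Parts (a) and (c) of Lemma~\ref{lem:dbar} now give analytic functions $c_j$ in $D_{m+1}$ with $\sum_jc_j\widetilde v_j=z^{2n}F$ and $|c_j|\leq Q^C\delta$. Let $U_{m+1}$ have the coordinates
\[(1+z^{2n}c_j)\widetilde v_j,\qquad j=1,\ldots,N.\]
These are nonvanishing and add up to $f_{m+1}$. Moreover,
\begin{equation}\label{eq:new}
|U_{m+1}|\asymp e^{\mre h}|V|\qquad\text{and}\qquad Y_j(U_{m+1})\asymp Y_j(V)\qquad\text{in }D_{m+1},
\end{equation}
so (iii) holds by \eqref{eq:crude} and the choice of $C_1$.

It remains to check (ii). On an active arc, \eqref{eq:new}, \eqref{eq:h}, \eqref{eq:gain}, and \eqref{eq:H} give
\[\frac{|U_{m+1}|^p}{X(U_{m+1})^a}\gtrsim\frac{e^\tau\Omega_m}{(1-|\eta|)^a}=MQ^bH_m(r_{m+1}\,\cdot)\geq M\Omega_{m+1}.\]
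On an idle arc, (iii), \eqref{eq:reg}, and Harnack's inequality give
\[\frac{|U_{m+1}|^p}{X(U_{m+1})^a}\gtrsim Q^{C_2-(p+a)C_1}\Omega_m=Q^{b+2}\Omega_m\gtrsim Q\Omega_{m+1}.\]
The factors $M$ and $Q$ absorb the implied constants, and the induction is complete.

\step{Step 8: Norm estimates.}
On a quiet arc, $|U_{m+1}|\lesssim|U_m|$ by \eqref{eq:h} and \eqref{eq:new}. Every other arc is active or adjacent to an active arc, so $|U_m|^p\lesssim Q^{C_2}X(U_m)^a\Omega_m$ there by \eqref{eq:reg}. Together with (iii) and \eqref{eq:W}, this shows that on $\T$
\begin{align}
|U_{m+1}|^p&\leq C_0|U_m|^p+Q^{C_0}W(U_m)\Omega_m,\label{eq:rec1}\\
W(U_{m+1})&\leq C_0\,\kappa\big(e^{i\theta_m}\zeta^{M^2Q^m}\big)W(U_m)+Q^{C_0},\label{eq:rec2}
\end{align}
and $W(U_0)\leq Q^{C_0}$. The constant $C_0$ is independent of $\varepsilon$, $\rho$, and $Q$. By Step~1, we can now fix these three parameters so that $C_0\int_\T\kappa\leq1/2$ and $C_0Q^{-\beta}\leq1/2$.

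Define $W_0=Q^{C_0}$, and define $W_m(\zeta)$ by the recursion \eqref{eq:rec2} with equality. Then $W(U_m)\leq W_m$, and $W_m$ is a continuous function of $\zeta$ and $\theta_0,\ldots,\theta_{m-1}$. If the angles are independent and uniformly distributed, then the expected value of $W_m(\zeta)$ is at most $2Q^{C_0}$ for every $m$ and $\zeta$. By \eqref{eq:H}, we can therefore choose the angles so that
\[\sum_{m\geq0}Q^{-\beta m}\int_\T W_m\Omega_m\leq C_Q.\]
For this choice, we get from \eqref{eq:rec1} that
\begin{equation}\label{eq:total}
\sum_{m\geq0}Q^{-\beta m}\int_\T|U_m|^p\leq C_Q.
\end{equation}

By (iii) and Lemma~\ref{lem:dbar}~(a), we have $|U_{m+1}-U_m|\leq Q^C|z|^{Q^m}|U_m|$ in $\D$. Hence $U_m$ converges locally uniformly in $\D$ to a map $U_\infty$, and
\[|U_\infty(z)|\leq|U_m(z)|\prod_{l\geq0}\big(1+Q^Ce^{-Q^l}\big)\leq C_Q|U_m(z)|,\qquad|z|\leq r_m.\]
Since $|U_m|^p$ is subharmonic, integration over the annuli $r_{m-1}<|z|\leq r_m$ and \eqref{eq:total} show that the coordinates of $U_\infty$ have norms at most $C_Q$ in $A^p_\alpha$. They add up to $f$. They are nonvanishing by Hurwitz's theorem, because $U_\infty(0)=U_0(0)$.
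\end{proof}

\subsection*{The lower bounds}
Let now $0<p<\infty$ be arbitrary, and put
\[\ell(z)=\log\frac{e}{1-|z|^2}\qquad\text{and}\qquad\omega(z)=\big((1-|z|^2)^\beta\ell(z)^2\big)^{-1/p}.\]
We use a lacunary series of the type employed by Ramey and Ullrich~\cite{RU1991},
\begin{equation}\label{eq:lacunary}
f(z)=\sum_{j\geq1}R^{j\beta/p}j^{-2/p}z^{R^j}.
\end{equation}
If the integer $R$ is large, then on the circle $|z|=\exp(-R^{-j})$ the modulus of the $j$th term is more than twice the sum of the moduli of the others. Hence $|f|\asymp\omega$ on these circles. By the maximum principle, $|f|\lesssim\omega$ in $\D$, so $f$ is in $A^p_\alpha$.

We also need the following theorem of Cartan~\cite{Cartan1928} (see also~\cite{Eremenko1996}). Consider a sequence of quadruples $(g_{1,n},\ldots,g_{4,n})$ of nonvanishing analytic functions in $\D$ with sum zero. A set $\mathcal S$ of indices is a \emph{C-class} if there is $k$ in $\mathcal S$ such that the sequences $g_{j,n}/g_{k,n}$ with $j$ in $\mathcal S$ are locally bounded and their sum tends to zero locally uniformly. The theorem states that along some subsequence, either $\{1,2,3,4\}$ is a C-class or there are two disjoint C-classes. Passing to the universal cover shows that the same holds in an annulus.

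\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $f$ be given by \eqref{eq:lacunary}, and suppose that $f=u_1+u_2+u_3$ with each $u_j$ analytic and nonvanishing. Put $H=\log|u_1/u_2|$. We claim that
\begin{equation}\label{eq:claim}
|u_1|+|u_2|\gtrsim\omega\ \text{ in }\D,\qquad(1-|w|^2)|\nabla H(w)|\lesssim1\ \text{ if }H(w)=0,
\end{equation}
where the constants may depend on the $u_j$. It suffices to show that every sequence $(w_n)$ in $\D$ has a subsequence along which these estimates hold, so we pass to subsequences freely. Let $\varphi_w(z)=(w-z)/(1-\overline wz)$ and
\[f_n=\frac{f\circ\varphi_{w_n}}{\omega(w_n)},\qquad u_{j,n}=\frac{u_j\circ\varphi_{w_n}}{\omega(w_n)}.\]
The $f_n$ are locally bounded, so we may assume that $f_n\to f_\infty$ and $w_n\to\xi$.

The function $f_\infty$ is nontrivial and has a zero. This is clear if $|\xi|<1$. If $|\xi|=1$, then
\[|f_\infty(z)|\lesssim\omega_\infty(z)=\left(\frac{|1-\overline\xi z|^2}{1-|z|^2}\right)^{\beta/p},\]
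and every hyperbolic disc of a certain fixed radius contains a point where $|f_\infty|\gtrsim\omega_\infty$. If $f_\infty$ had no zeros, then Harnack's inequality would give $|f_\infty|\gtrsim\omega_\infty$ in all of $\D$. The circular means of the harmonic function $\log|f_\infty|$ would then be unbounded, which is absurd.

Choose a circle $|z|=r$ which encloses a zero of $f_\infty$ and passes through none. Apply Cartan's theorem to $(u_{1,n},u_{2,n},u_{3,n},-f_n)$ in a thin annulus around it. A C-class has at least two elements. If there were two disjoint C-classes, then $u_{j,n}/f_n\to1$ on the circle for some $j$, contrary to Rouch\'e's theorem. Hence one of the four functions dominates the other three on the circle, up to a constant.

If this function is $u_{k,n}$, then the quotients $u_{j,n}/u_{k,n}$ are bounded in $|z|<r$. If it is $f_n$, then the $u_{j,n}$ are bounded in $|z|<r$. Since $f_\infty$ is nontrivial, Hurwitz's theorem shows that some $u_{k,n}$ has a nonvanishing limit there. In both cases, we may assume that $u_{j,n}/u_{k,n}\to g_j$ locally uniformly in $|z|<r$, where $g_k=1$ and each $g_j$ is either trivial or nonvanishing.

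Now $f_n/u_{k,n}\to g_1+g_2+g_3$. This limit vanishes at the zeros of $f_\infty$, so $g_1$ and $g_2$ are not both trivial. The convergence also shows that $1/u_{k,n}$ is bounded on a smaller circle free of zeros of $f_\infty$, and hence at the origin. Thus $|u_{1,n}(0)|+|u_{2,n}(0)|\gtrsim1$. If $H(w_n)=0$ for all $n$, then both $g_1$ and $g_2$ are nonvanishing, so the gradient of $H\circ\varphi_{w_n}$ at the origin is bounded. This proves \eqref{eq:claim}.

If $f$ were a sum of two nonvanishing functions, then we could take $u_1=u_2$. By \eqref{eq:claim}, $1/u_1$ would tend to zero at $\T$, which is impossible. Hence $N(p,\alpha)\geq3$.

Suppose now that $\beta\geq1$. Since
\[\log|u_1u_2|+|H|=2\log\max(|u_1|,|u_2|)\geq2\log\omega-C,\]
the mean of $|H|$ over $|z|=r$ is $\gtrsim\ell(r)$ for $r$ close to $1$. In particular, $H$ changes sign, so it vanishes at some point $z_0$.

Let $w$ be a point with $H(w)>0$, and let $z_1$ be a zero of $H\circ\varphi_w$ of least modulus $r$. Harnack's inequality in $|z|<r$ gives
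\[H(\varphi_w(xz_1))\geq\frac{1-x}{1+x}H(w),\qquad0<x<1,\]
so $|\nabla(H\circ\varphi_w)(z_1)|\geq H(w)/2$. The second estimate in \eqref{eq:claim} is conformally invariant, and we conclude that $H(w)\lesssim(1-r^2)^{-1}$.

On the circle $|z|=r$, we have $|u_1\circ\varphi_w|\gtrsim\omega\circ\varphi_w$ by the first estimate in \eqref{eq:claim}. Since $r\leq|\varphi_w(z_0)|$, we also have
\[1-|\varphi_w(z)|^2=\frac{(1-|w|^2)(1-r^2)}{|1-\overline wz|^2}\gtrsim(1-|w|^2)^2\]
on this circle, so that $\ell\circ\varphi_w\lesssim\ell(w)$ there. The mean value property of $\log|u_1\circ\varphi_w|$ now gives
\[|u_1(w)|^p\gtrsim\frac{\omega(w)^p}{(1-r^2)^\beta}\gtrsim\omega(w)^pH(w),\]
where the last step uses $\beta\geq1$. By symmetry, $|u_1|^p+|u_2|^p\gtrsim\omega^p|H|$ in $\D$. For some $r_0<1$, it follows that
\[\|u_1\|_{p,\alpha}^p+\|u_2\|_{p,\alpha}^p\gtrsim\int_{r_0}^1\frac{dr}{(1-r^2)\ell(r)}=\infty.\]
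Hence $N(p,\alpha)\geq4$ when $\alpha\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
We use the Wronskian argument familiar from Cartan's second main theorem. Assume that $N=N(p,\alpha)$ is finite and fix an integer $k>N$. Let $g$ be the function \eqref{eq:lacunary} with $kp$ in place of $p$. Then $g^k$ is in $A^p_\alpha$, so it is a sum of $N$ nonvanishing functions in $A^p_\alpha$. By extracting a basis from these, we can write $g^k=u_1+\cdots+u_\nu$, where $\nu\leq N$ and the $u_j$ are linearly independent nonvanishing functions in $A^p_\alpha$.

Their Wronskian $\mathcal W$ is nontrivial and divisible by $g^{k-N}$. Let $m(r)$ be the mean of $\log|\mathcal W|$ over $|z|=r$. Along the radii $r=\exp(-R^{-j})$, we get
\[m(r)\geq\frac{(k-N)\beta}{kp}\,\ell(r)-O(\log\ell(r)).\]

Since $u_j$ is in $A^p_\alpha$, the harmonic function $\log|u_j|$ is bounded above by $C\ell$. The mean of its absolute value over $|z|=r$ is therefore $O(\ell(r))$. By the Schwarz integral formula on $|z|=(1+r)/2$, the same holds for $(1-r)^i|(\log u_j)^{(i)}|$ with $i\geq1$. The quotient $\mathcal W/(u_1\cdots u_\nu)$ is a linear combination of products of such derivatives, whose orders add up to $\nu(\nu-1)/2$. Since $\log|u_1\cdots u_\nu|$ is harmonic, Jensen's inequality gives
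\[m(r)\leq\frac{N(N-1)}{2}\,\ell(r)+O(\log\ell(r))\]
as $r\to1$. Comparing the two estimates and letting $k\to\infty$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ahlfors1938}
L.~V. Ahlfors, \emph{An extension of Schwarz's lemma}, Trans. Amer. Math. Soc. \textbf{43} (1938), 359--364.

\bibitem{BA1982}
B.~Berndtsson and M.~Andersson, \emph{Henkin--Ramirez formulas with weight factors}, Ann. Inst. Fourier (Grenoble) \textbf{32} (1982), no.~3, 91--110.

\bibitem{BS2026}
O.~F. Brevig and \O.~S\o vik, \emph{Extremals for linear functionals on $H^p$ are outer when $0<p<1$}, preprint (2026), arXiv:2610.21788.

\bibitem{Cartan1928}
H.~Cartan, \emph{Sur les syst\`emes de fonctions holomorphes \`a vari\'et\'es lin\'eaires lacunaires et leurs applications}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{45} (1928), 255--346.

\bibitem{dLR1958}
K.~de~Leeuw and W.~Rudin, \emph{Extreme points and extremum problems in $H_1$}, Pacific J. Math. \textbf{8} (1958), 467--485.

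\bibitem{DF2012}
B.~Drinovec Drnov\v{s}ek and F.~Forstneri\v{c}, \emph{The Poletsky--Rosay theorem on singular complex spaces}, Indiana Univ. Math. J. \textbf{61} (2012), 1407--1423.

\bibitem{DS2004}
P.~Duren and A.~Schuster, \emph{Bergman spaces}, Mathematical Surveys and Monographs, vol.~100, American Mathematical Society, Providence, RI, 2004.

\bibitem{Eremenko1996}
A.~Eremenko, \emph{A counterexample to Cartan's conjecture on holomorphic curves omitting hyperplanes}, Proc. Amer. Math. Soc. \textbf{124} (1996), 3097--3100.

\bibitem{Hormander1967}
L.~H\"ormander, \emph{Generators for some rings of analytic functions}, Bull. Amer. Math. Soc. \textbf{73} (1967), 943--949.

\bibitem{Horowitz1974}
C.~Horowitz, \emph{Zeros of functions in the Bergman spaces}, Duke Math. J. \textbf{41} (1974), 693--710.

\bibitem{MRR2018}
J.~Mashreghi, J.~Ransford, and T.~Ransford, \emph{A Gleason--Kahane--\.Zelazko theorem for the Dirichlet space}, J. Funct. Anal. \textbf{274} (2018), 3254--3262.

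\bibitem{RU1991}
W.~Ramey and D.~Ullrich, \emph{Bounded mean oscillation of Bloch pull-backs}, Math. Ann. \textbf{291} (1991), 591--606.

\end{thebibliography}

\end{document}
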